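# The Minimum Error of Over-the-Air Computation in Fading Channels: Power Control versus Arbitrary Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In over-the-air computation (AirComp), $K$ devices transmit simultaneously so that a fusion center (FC) can estimate the sum of their data. The best power control for uncoded linear transmission is known. This paper asks whether any code can do better when the data are independent and Gaussian. For static channels with arbitrary gains and power budgets, we prove that threshold-based power control is exactly optimal among all codes, at every blocklength and even with feedback. For time-varying channels, we prove the same for regularized channel inversion among all codes that deliver each estimate within its fading slot. We then remove the delay constraint. For independent and identically distributed (i.i.d.) gains of finite second moment, the minimum mean squared error (MSE) of the sum tends to $\sigma^2\mathbb E[|h|^{-2}]/\bar P$ as $K\to\infty$, which is the value for uncoded transmission. Under Rayleigh fading the minimum is of order $\log K$. In that case coding does help, and asymptotically it at least halves the MSE of the best power control.

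## I. Introduction

A multiple-access channel (MAC) adds the signals sent into it. AirComp uses this addition to aggregate sensor readings or model updates in a single transmission. Its basic form is uncoded: each device scales its sample, and the FC scales what it receives. Unequal gains misalign the samples, so the scaling factors must be chosen with care.

Cao, Zhu, Xu, and Huang [1] optimized these factors under individual average power constraints. For static channels they obtained a threshold policy, in which weak devices use full power and strong devices invert their channels. Liu *et al.* [2] found this policy independently. For time-varying channels, the optimum in [1] is a regularized channel inversion. These theorems compare uncoded linear schemes with one another.

Optimality among all codes has been established in matched settings. Nazer and Gastpar [3] showed that uncoded transmission is optimal for the sum of independent Gaussian sources at equal received powers. Related results cover the symmetric sensor network [4] and bivariate sources below a signal-to-noise ratio (SNR) threshold [5]. Tian *et al.* [6] gave sufficient matching conditions for vector sources. On the other hand, lattice codes beat uncoded transmission when there is spare bandwidth [3], and for differences of correlated sources [7]. Computation rates for discrete sources over fading MACs were studied in [8]. To our knowledge, the minimum MSE for a Gaussian sum with general unequal gains, or with fading, has not been determined.

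In this paper, we compare the policies of [1] with arbitrary codes. The contributions are as follows.

- **Static channels.** The threshold policy attains the information-theoretic minimum for all gains and budgets (Theorem 1).
- **Time-varying channels, real-time codes.** Regularized channel inversion attains the minimum for every fading law (Theorem 2).
- **Time-varying channels, unlimited delay.** A converse that is uniform in the blocklength shows that a good code for many devices must be almost linear (Theorem 3). It yields the exact large-$K$ limit for i.i.d. gains and the exact order for Rayleigh fading (Theorem 4). We bound the leading constant for Rayleigh fading but do not determine it.

Section II gives the model. Sections III and IV treat static and time-varying channels, and Section V concludes. Proofs are in the Appendix.

## II. System Model and Problem Formulation

Device $k\in\mathcal K=\{1,\dots,K\}$ observes $S_k\sim\mathcal N(0,I_n)$, independently of the other devices. The FC estimates $U=\sum_k S_k$ from $n$ real channel uses
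$$y_t=\sum_{k\in\mathcal K}|h_{k,t}|\,x_{k,t}+w_t,$$
where the $w_t$ are i.i.d. $\mathcal N(0,\sigma^2)$. Phases are compensated as in [1], and a complex symbol counts as two real uses.

Samples and channel uses are grouped into slots of a common length $b$. The fading state $\nu=(|h_1|,\dots,|h_K|)$ is constant within a slot and has the same law in every slot. Let $\omega$ collect all fading states and all randomization used by the code. It is independent of the sources and the noise, and every terminal knows it in advance. The power constraints and the distortion are
$$\frac1n\sum_t\mathbb E x_{k,t}^2\le\bar P_k,\qquad D=\frac1n\mathbb E\|U-\hat U\|^2 .$$
The MSE of the average is $D/K^2$. We consider two classes of codes.

- In a **block code**, the inputs of device $k$ are arbitrary functions of $(S_k,\omega)$, and $\hat U$ is an arbitrary function of $\omega$ and all outputs. Let $D^\star$ be the infimum of $D$ over block codes of all lengths.
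- In a **real-time code**, an input of device $k$ may depend on $\omega$, on its samples from the current and earlier slots, and on all past outputs (feedback). The estimates for a slot may depend on $\omega$ and on the outputs up to the end of that slot.

Both classes contain the uncoded schemes. Optimizing those schemes is the problem of [1]:
$$\textbf{(P1)}\qquad D_{\rm unc}=\inf_{\{p_k(\nu)\},\,\eta(\nu)}\ \mathbb E\Big[\sum_k\Big(\frac{\sqrt{p_k(\nu)}|h_k|}{\sqrt{\eta(\nu)}}-1\Big)^2+\frac{\sigma^2}{\eta(\nu)}\Big]\quad\text{s.t. }\ \mathbb E\,p_k(\nu)\le\bar P_k .$$
For a vector $q$ of received SNRs, define
$$\Phi(q)=\min_{g\ge0}\Big\{\sum_k(1-g\sqrt{q_k})_+^2+g^2\Big\}.\tag{1}$$
Put $g^2=\sigma^2/\eta$ and $q_k=p_k|h_k|^2/\sigma^2$. A device with $g\sqrt{q_k}>1$ can lower its power until its term in (P1) vanishes. Hence $D_{\rm unc}$ is the infimum of $\mathbb E\,\Phi(q)$ over feasible policies $p(\nu)$.

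**Lemma 1.** *The function $\Phi$ is convex, and*
$$\Phi(q)=\max_{a_k\ge0}\Big\{2\sum_ka_k-\sum_ka_k^2-\Big(\sum_ka_k\sqrt{q_k}\Big)^2\Big\}.\tag{2}$$
*Consequently, any random powers with $\mathbb E\,p_k\le\bar P_k$, whether or not they are functions of $\nu$, satisfy*
$$\mathbb E\,\Phi(q)\ge D_{\rm unc}.\tag{3}$$

*Proof:* See Appendix A.

Below, logarithms are natural and $\mathsf h$ is differential entropy. We write $\operatorname{mmse}(A|B)=\mathbb E\|A-\mathbb E[A|B]\|^2$ and $L(C)=\frac12\log\det(I+C)$.

## III. Minimum Error with Static Channels

Let the gains be constant, and order the devices so that $q_k=\bar P_k|h_k|^2/\sigma^2$ is nondecreasing in $k$.

**Theorem 1.** *Every block code of any length, with or without feedback, satisfies*
$$D\ge\Phi(q)=k^*-\frac{\big(\sum_{k\le k^*}\sqrt{q_k}\big)^2}{1+\sum_{k\le k^*}q_k}.$$
*Here $g$ is the minimizer in (1), and $k^*$ is the number of devices with $g\sqrt{q_k}<1$. The threshold policy of [1, Theorem 1] attains this bound. Hence $D^\star=D_{\rm unc}$.*

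*Proof:* See Appendix B.

**Remark 1 (Beyond the Cut-Set Bound).** Without feedback, the cut-set bound is $D\ge\max_j j/(1+\sum_{k\le j}q_k)$. It is tight when the full-power devices have equal SNRs, but not in general. For $q=(1/4,1)$ it gives $8/9$, whereas the minimum is $1$. Our proof uses only the $K$ single-device cuts, but couples them through the error covariance matrix. Converses built on this matrix are familiar from Gaussian source coding [9].

**Remark 2 (Other Source Laws).** The threshold policy has the same MSE for all uncorrelated sources with zero mean and unit variance. It is therefore minimax over this class of sources, among all codes.

## IV. Minimum Error with Time-Varying Channels

### A. Real-Time Codes

**Theorem 2.** *For every fading law, all budgets, and every slot length, the infimum of $D$ over real-time codes is $D_{\rm unc}$.*

*Proof:* See Appendix C.

Thus the regularized channel inversion of [1, Theorem 2], which solves (P1), is optimal among all real-time codes.

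**Remark 3 (The Role of Delay).** For fixed $K$ the real-time restriction cannot be removed. Take $K=1$, with $|h|$ equal to $0$ or $1$ with equal probability, independently over slots. Then $D_{\rm unc}\ge1/2$, while separate source and channel coding gives $D^\star\to0$ as $\bar P_1\to\infty$.

### B. Codes with Unlimited Delay

We now show that a large number of devices restricts what can be gained by coding across slots. The first ingredient treats arbitrary encoders with a linear receiver.

**Lemma 2.** *Let $S_k,X_k\in\mathbb R^n$ satisfy $\mathbb E S_kS_k^{\mathsf T}=I$ and $\mathbb E X_{k,t}^2\le q_{k,t}$. For every $n\times n$ matrix $G$,*
$$\sum_k\mathbb E\|S_k-GX_k\|^2+\|G\|_F^2\ge\sum_{t=1}^n\Phi(q_{1,t},\dots,q_{K,t}).$$

*Proof:* See Appendix D.

The second ingredient says that a sum of independent vectors carries nearly as much information as a Gaussian vector with a reduced covariance. Its constant does not depend on the dimension.

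**Lemma 3.** *Let $(\xi_k,Z_k)$, $k\le K$, be independent pairs, with $\xi_k\in\mathbb R^d$ square integrable. Let $N,N_1,\dots,N_K$ be standard Gaussian vectors, independent of the pairs and of each other. For $r\ge1$, put*
$$Z_k'=(Z_k,\sqrt r\,\xi_k+N_k),\qquad\tilde\xi_k=\xi_k-\mathbb E[\xi_k|Z_k'].$$
*Then, with $\xi=\sum_k\xi_k$ and $Z=(Z_k)_k$,*
$$I(\xi;\xi+N\,|\,Z)\ge\frac{L\big(\sum_k\operatorname{Cov}\tilde\xi_k\big)}{1+K/r^2}.$$

*Proof:* See Appendix E.

Conditioning on weak Gaussian observations is the idea of stochastic localization [10], [11]. The orthogonal decomposition in the proof is in the spirit of [12].

Let $\bar D_{\rm unc}(\ell)$ be the value of (P1) for a subset of $\ell$ devices, averaged over all such subsets. Let
$$\bar\rho=\frac1{K\sigma}\sum_k\big(\bar P_k\,\mathbb E|h_k|^2\big)^{1/2}.$$

**Theorem 3.** *There is an absolute constant $c$ with the following property. For every fading law, all budgets, and all integers $1\le\ell\le m$ with $m\ge2$ and $m^{15}\le K$, every block code satisfies*
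$$D\ge\bar D_{\rm unc}(\ell)-\frac{c\,\ell\log m}{m}\,(\log m+\bar\rho+D).$$

*Proof:* See Appendix F.

**Remark 4 (Why Good Codes Are Almost Linear).** Passing from $m$ to $K$ devices adds at most $\frac n2\log(K/m)$ nats to a Gaussian upper bound on the information in the output. Recovering the sum needs essentially all of them. By Lemma 3, a nonlinear part of the inputs would need more, unless it is small or is described by few bits per device.

### C. Special Case with Identically Distributed Devices

**Theorem 4.** *Let the gains be i.i.d. over devices with $\mathbb E|h|^2<\infty$. Let all budgets equal a fixed $\bar P>0$, and let $K\to\infty$.*

1. *For every such fading law,*
$$\lim D^\star=\lim D_{\rm unc}=\frac{\sigma^2}{\bar P}\,\mathbb E\big[|h|^{-2}\big]\in(0,\infty].$$
2. *If $h\sim\mathcal{CN}(0,1)$, independently over slots, then $D_{\rm unc}\sim\sigma^2(\log K)/\bar P$, while*
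$$\frac1{15}\le\liminf\frac{\bar P D^\star}{\sigma^2\log K}\le\limsup\frac{\bar P D^\star}{\sigma^2\log K}\le\frac12 .$$

*Proof:* See Appendix G for the converses and the uncoded values, and Appendix H for the code.

**Remark 5 (Harmonic versus Geometric Mean).** Under ergodic fading, a single device that codes across slots achieves $D^\star\le\sigma^2\exp(-\mathbb E\log|h|^2)/\bar P$. With many devices, the harmonic mean of $|h|^2$ replaces the geometric mean, whatever code is used. Part 2 shows that $D^\star/D_{\rm unc}$ need not tend to one when the harmonic mean is zero.

## V. Concluding Remarks

For independent Gaussian data, optimized power control is exactly optimal in static channels and among real-time codes. With unlimited delay and many i.i.d. devices, it is asymptotically optimal when $\mathbb E|h|^{-2}$ is finite. Under Rayleigh fading it has the right order but not the right constant. Three questions remain open.

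- What is the constant for Rayleigh fading? We conjecture that it is $1/2$.
- What is $D^\star$ for a fixed $K\ge2$ under fading?
- For which correlated sources is uncoded transmission optimal? By [7], it is not optimal for all of them.

## Appendix

We use the maximum-entropy property of Gaussian vectors throughout. In particular, if $N$ is standard Gaussian and independent of $(\zeta,Z)$, then
$$I(\zeta;\zeta+N|Z)\le L\big(\operatorname{Cov}(\zeta-\mathbb E[\zeta|Z])\big)\le\tfrac12\operatorname{mmse}(\zeta|Z).$$
We also use two published results, in their conditional forms.

- The I-MMSE relation [13] is $I(\zeta;\zeta+N)=\frac12\int_0^1\operatorname{mmse}(\zeta|\sqrt s\,\zeta+N)\,ds$.
- The entropy power inequality [14] gives $\mathsf h(a^{-1/2}\sum_{k\le a}\zeta_k)\ge\frac1a\sum_{k\le a}\mathsf h(\zeta_k)$ for independent $\zeta_k$.

### A. Proof of Lemma 1

For $a_k\ge0$ and $g\ge0$,
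$$(1-g\sqrt{q_k})_+^2\ge2a_k(1-g\sqrt{q_k})-a_k^2,\qquad g^2-2g\sum_ka_k\sqrt{q_k}\ge-\Big(\sum_ka_k\sqrt{q_k}\Big)^2 .$$
Adding these shows that the minimum in (1) is at least the maximum in (2). Equality holds when
$$a_k=(1-g\sqrt{q_k})_+,\qquad g=\sum_ka_k\sqrt{q_k},\tag{4}$$
and (4) has a solution by the intermediate value theorem.

Each $\sqrt{q_kq_l}$ is concave in $q$, so (2) is a maximum of convex functions. Conditional Jensen given $\nu$, with the feasible policy $\mathbb E[p_k|\nu]$, then gives (3). ∎

### B. Proof of Theorem 1

First consider a deterministic code, possibly with feedback, with output $Y$. Let $e_k=S_k-\mathbb E[S_k|Y]$ and $\Sigma_{kl}=\frac1n\mathbb E\langle e_k,e_l\rangle$. Then $D\ge\mathbf 1^{\mathsf T}\Sigma\mathbf 1$. Also $\Sigma\preceq I$, because $\sum_ka_ke_k$ is the error of the best estimate of $\sum_ka_kS_k$.

Let $S_{-k}$ denote the sources other than $S_k$. The other devices' inputs at time $t$ are functions of $(S_{-k},y^{t-1})$. Therefore
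$$I(S_k;Y|S_{-k})=\sum_t\big[\mathsf h(y_t|y^{t-1},S_{-k})-\mathsf h(w_t)\big]\le\frac n2\log(1+q_k).$$
The Gaussian rate-distortion bound gives $\operatorname{mmse}(S_k|Y,S_{-k})\ge n/(1+q_k)$.

For any coefficients $\alpha_l$, the vector $e_k-\sum_{l\ne k}\alpha_le_l$ is $S_k$ minus a function of $(Y,S_{-k})$. Hence
$$\min_\alpha\frac1n\mathbb E\Big\|e_k-\sum_{l\ne k}\alpha_le_l\Big\|^2\ge\frac1{1+q_k}.$$
Since this holds for every $k$, the matrix $\Sigma$ is invertible, and the left side equals $1/(\Sigma^{-1})_{kk}$. Thus $J=\Sigma^{-1}-I$ satisfies $J\succeq0$ and $J_{kk}\le q_k$. It follows that $|J_{kl}|\le\sqrt{q_kq_l}$.

For every vector $a$ with nonnegative entries,
$$D\ge\mathbf 1^{\mathsf T}\Sigma\mathbf 1\ge2\,\mathbf 1^{\mathsf T}a-a^{\mathsf T}\Sigma^{-1}a\ge2\sum_ka_k-\sum_ka_k^2-\Big(\sum_ka_k\sqrt{q_k}\Big)^2 .$$
By (2), $D\ge\Phi(q)$. For a randomized code, condition on $\omega$ and use (3). Here $D_{\rm unc}=\Phi(q)$, since $\Phi$ is nonincreasing.

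Solving (4) gives
$$g=\frac{\sum_{k\le k^*}\sqrt{q_k}}{1+\sum_{k\le k^*}q_k},$$
and substitution in (1) gives the closed form. This value is attained by $\eta=\sigma^2/g^2$ and $p_k=\min(\bar P_k,\eta/|h_k|^2)$, which is the threshold policy. ∎

### C. Proof of Theorem 2

Fix a slot. Condition on $\omega$ and on all samples and noises of earlier slots. The current samples and noises are independent of these, so what remains is a deterministic feedback code for a static channel.

Let $p_k$ be the conditional average power of device $k$ in the slot. By Appendix B, the conditional distortion in the slot is at least $\Phi(q)$, with $q_k=p_k|h_k|^2/\sigma^2$. If the slot is chosen uniformly at random, then $\mathbb E\,p_k\le\bar P_k$. So (3) gives $D\ge D_{\rm unc}$. Uncoded schemes are real-time codes, which gives the reverse inequality for the infimum. ∎

### D. Proof of Lemma 2

Let $\Lambda=\operatorname{diag}(\lambda_t)\succ0$ and $\gamma_t=(G^{\mathsf T}G)_{tt}$. Minimizing over $x$ gives
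$$\|s-Gx\|^2+x^{\mathsf T}\Lambda x\ge s^{\mathsf T}(I+G\Lambda^{-1}G^{\mathsf T})^{-1}s .$$
Because $G$ is square,
$$\operatorname{tr}(I+G\Lambda^{-1}G^{\mathsf T})^{-1}=\operatorname{tr}(I+\Lambda^{-1/2}G^{\mathsf T}G\Lambda^{-1/2})^{-1}\ge\sum_t\frac{\lambda_t}{\lambda_t+\gamma_t},$$
where we used $(A^{-1})_{tt}\ge1/A_{tt}$ for $A\succ0$. Hence
$$\mathbb E\|S_k-GX_k\|^2\ge\sum_t\Big[\frac{\lambda_t}{\lambda_t+\gamma_t}-\lambda_tq_{k,t}\Big].$$
Optimize each $\lambda_t$ by the elementary identity
$$\sup_{\lambda>0}\Big[\frac{\lambda}{\lambda+\gamma}-\lambda q\Big]=(1-\sqrt{\gamma q})_+^2 .\tag{5}$$
Sum over $k$, add $\|G\|_F^2=\sum_t\gamma_t$, and compare with (1). ∎

### E. Proof of Lemma 3

Put $C=\sum_k\operatorname{Cov}\tilde\xi_k$, $G=C(I+C)^{-1}$, and $R_k=(I+C)^{-1}\tilde\xi_k$. Then
$$\mathbb E[R_k|Z_k']=0,\qquad\sum_k\mathbb E R_k\xi_k^{\mathsf T}=G,\qquad\sum_k\mathbb E\|R_k\|^2+\|G\|_F^2=\operatorname{tr}G .$$
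Write $\theta_k=(\xi_k,Z_k)$. Expand $R_k=\sum_\alpha R_{k,\alpha}(\theta_k)H_\alpha(N_k)$ in orthonormal Hermite polynomials, and define
$$\Psi_k=\sum_\alpha r^{-|\alpha|/2}R_{k,\alpha}(\theta_k)H_\alpha(N),\qquad\Psi=\sum_k\Psi_k .$$

We claim that $\mathbb E[\Psi_k|\xi+N,Z]=0$. The claim concerns only the joint law of $\theta=(\theta_l)_l$ and $N$. For this one $k$, we may therefore realize $N$ as $r^{-1/2}N_k+(1-1/r)^{1/2}N'$, with $N'$ a new standard Gaussian vector. Mehler's formula then gives $\Psi_k=\mathbb E[R_k|\theta,N]$.

In this realization, $(\xi+N,Z)$ is a function of $Z_k'$ and of variables independent of $(\theta_k,N_k)$. Hence $\mathbb E[R_k|\xi+N,Z]=0$, and the tower property proves the claim.

Next, independence and $\mathbb E R_k=0$ give
$$\mathbb E\langle\Psi,\xi\rangle=\sum_k\mathbb E\langle R_k,\xi_k\rangle=\operatorname{tr}G .$$
By independence again,
$$\mathbb E\|\Psi\|^2=\sum_\alpha r^{-|\alpha|}\,\mathbb E\Big\|\sum_kR_{k,\alpha}\Big\|^2\le\sum_k\mathbb E\|R_k\|^2+\sum_\alpha r^{-|\alpha|}\Big\|\sum_k\mathbb E R_{k,\alpha}\Big\|^2 .$$
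We bound the last sum by degree.

- The term of degree zero vanishes.
- Since $\mathbb E R_k(\sqrt r\,\xi_k+N_k)^{\mathsf T}=0$, we have $\sum_k\mathbb E R_kN_k^{\mathsf T}=-\sqrt r\,G$. So degree one contributes $\|G\|_F^2$.
- By Cauchy–Schwarz, the higher degrees contribute at most $Kr^{-2}\sum_k\mathbb E\|R_k\|^2$.

Thus $\mathbb E\|\Psi\|^2\le(1+K/r^2)\operatorname{tr}G$. By the claim, $\operatorname{tr}G=\mathbb E\langle\Psi,\xi-\mathbb E[\xi|\xi+N,Z]\rangle$. Cauchy–Schwarz therefore gives
$$\operatorname{mmse}(\xi|\xi+N,Z)\ge\frac{\operatorname{tr}G}{1+K/r^2}.$$

For $0<s\le1$, apply this bound to $\sqrt s\,\xi_k$ with $r/s$ in place of $r$. The variables $Z_k'$ are unchanged, so
$$\operatorname{mmse}(\xi|\sqrt s\,\xi+N,Z)\ge\frac{\operatorname{tr}C(I+sC)^{-1}}{1+K/r^2}.$$
Integrating with the I-MMSE relation proves the lemma. ∎

### F. Proof of Theorem 3

*Step 0: Reduction.* Normalize $\sigma=1$. Choose $m^{15}$ devices uniformly at random and reveal the other sources to the FC. Condition on this choice and on $\omega$, and let $D$ denote the conditional distortion. We may thus take $K=m^{15}$, with $X_k=(|h_{k,t}|x_{k,t})_t$ a deterministic function of $S_k$. Put
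$$q_{k,t}=\mathbb E X_{k,t}^2,\qquad\rho=\frac1{Kn}\sum_{k,t}\sqrt{q_{k,t}},\qquad\kappa=\frac{1+\rho}m,\qquad\varepsilon=\frac{\log m+\rho+D}m .$$

For $\mathcal A\subseteq\mathcal K$, let $S_{\mathcal A}=(S_k)_{k\in\mathcal A}$, $U_{\mathcal A}=\sum_{k\in\mathcal A}S_k$, and $Y_{\mathcal A}=\sum_{k\in\mathcal A}X_k+W$, where $W$ is the noise vector. We omit the subscript when $\mathcal A=\mathcal K$. Revealing the sources outside $\mathcal A$ shows that
$$\operatorname{mmse}(U_{\mathcal A}|Y_{\mathcal A})\le nD.\tag{6}$$

From now on, subsets are uniformly random of the stated size and independent of everything else. Quantities involving them are computed for a fixed subset and then averaged. All $O(\cdot)$ constants are absolute. We will prove that, for $|\mathcal A|=\ell$,
$$D\ge\frac1n\sum_t\Phi\big((q_{k,t})_{k\in\mathcal A}\big)-O(\ell\varepsilon\log m).\tag{7}$$
This implies the theorem on removing the conditioning. Indeed, (3) applies to each subset, the error term is linear in $(\rho,D)$, and $\mathbb E\rho\le\bar\rho$ by Cauchy–Schwarz.

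*Step 1: Side information.* Let $\xi_k=(m^{-5}S_k,\ \sqrt2\,m^{-7}X_k)\in\mathbb R^{2n}$. With independent standard Gaussian noises, define
$$Z_k^0=X_k/m+N_k^0,\qquad Z_k^{j+1}=(Z_k^j,\ m^4\xi_k+N_k^{j+1}),\quad0\le j<m .$$
Given any $Z_k^j$, the error covariance of $X_k$ is at most $m^2I$, since $mZ_k^0$ is an available estimate. From $\log(1+x)\le\sqrt x$ we get $I(S_k;Z_k^0)\le\sum_t\sqrt{q_{k,t}}/(2m)$. Each further round adds at most $\frac n2(m^{-2}+2m^{-4})\le nm^{-2}$. Hence
$$\frac1K\sum_kI(S_k;Z_k^j)\le n\kappa,\qquad0\le j\le m.\tag{8}$$

Let $C^j$ be the error covariance of $(S_k,X_k)$ given $Z_k^j$, averaged over $k$. Denote its blocks by $C_S^j,C_{SX}^j,C_{XS}^j,C_X^j$, and put
$$\Gamma^j=C_X^j-C_{XS}^j(C_S^j)^{-1}C_{SX}^j .$$
The matrix $\Gamma^j$ measures the part of the inputs that is not a common linear function of the sources. By (8) and maximum entropy,
$$C_S^j\preceq I,\qquad\log\det C_S^j\ge-2n\kappa,\qquad0\preceq\Gamma^j\preceq C_X^j\preceq m^2I.\tag{9}$$

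Since $0\le L(2m\Gamma^j)\le\frac n2\log(1+2m^3)$, some $j<m$ satisfies
$$L(2m\Gamma^{j+1})\ge L(2m\Gamma^j)-O(n\varepsilon).\tag{10}$$
Fix this $j$. We drop the superscript $j$ and write a prime for $j+1$. Let $Z=(Z_k)_k$, and let a tilde denote subtraction of the conditional mean given $Z$.

*Step 2: Basic estimates.* For $|\mathcal A|=a$, define $f(a)=I(S_{\mathcal A};Y_{\mathcal A}|Z)$. The averaged covariance of $(\tilde U_{\mathcal A},\tilde Y_{\mathcal A})$ is $aC+\operatorname{diag}(0,I)$. Maximum entropy, and the entropy power inequality together with (8), give
$$f(a)\le L(aC_X),\qquad\mathsf h(U_{\mathcal A}|Z)\ge\frac n2\log(2\pi ea)-n\kappa.\tag{11}$$

Estimate $\tilde U_{\mathcal A}$ by $G\tilde Y_{\mathcal A}$, with the best matrix $G$ that does not depend on $\mathcal A$. Let $\Sigma_a$ be the averaged error covariance. Taking Schur complements in the two possible orders gives
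$$\det(aC_S)\det(I+a\Gamma)=\det(I+aC_X)\det\Sigma_a .$$
As $C_S\preceq I$, it follows that
$$\frac n2\log a-\frac12\log\det\Sigma_a\ge L(aC_X)-L(a\Gamma).\tag{12}$$

*Step 3: Information at three network sizes.* Put $\tau=m^{11}$. Take nested random subsets $\mathcal M\subset\mathcal B$ of sizes $m$ and $\tau$.

(i) We have $f(m)\ge\mathsf h(U_{\mathcal M}|Z)-\frac12\log\det(2\pi e\Sigma_m)$. By (11) and (12),
$$f(m)\ge L(mC_X)-L(m\Gamma)-n\kappa.\tag{13}$$

(ii) By the chain rule and independence,
$$f(\tau)-f(m)=I(S_{\mathcal B\setminus\mathcal M};Y_{\mathcal B}|Z)\ge I(U_{\mathcal B\setminus\mathcal M};Y_{\mathcal B}|Z).$$
Let $e=U_{\mathcal B}-\mathbb E[U_{\mathcal B}|Y_{\mathcal B}]$. Estimating $U_{\mathcal B\setminus\mathcal M}$ by $\mathbb E[U_{\mathcal B}|Y_{\mathcal B}]$ leaves the error $e-U_{\mathcal M}$. The average of $U_{\mathcal M}$ over $\mathcal M$ is $(m/\tau)U_{\mathcal B}$, and $\mathbb E\langle e,U_{\mathcal B}\rangle=\mathbb E\|e\|^2\ge0$. By (6), the averaged squared error is thus at most $n(m+D)$. With (11), this gives
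$$f(\tau)-f(m)\ge\frac n2\log\frac{\tau-m}{m+D}-n\kappa\ge\frac n2\log\frac\tau m-O(n\varepsilon).\tag{14}$$

(iii) With a new standard Gaussian vector $N$, let $V_{\mathcal A}=\sum_{k\in\mathcal A}\xi_k+N$. The chain rule gives
$$f(K)=I(S;V|Z)+I(S;Y|V,Z)-I(S;V|Y,Z).\tag{15}$$
We bound the three terms in reverse order.

For the third term, estimate $\sum_kX_k$ by $Y$ and use (6). This gives
$$I(S;V|Y,Z)\le\tfrac n2(m^{-10}D+2m^{-14})=O(n\varepsilon).$$

The second term equals $\mathsf h(Y|V,Z)-\mathsf h(W)$. Conditioning also on the sources outside $\mathcal B$ gives
$$I(S;Y|V,Z)\ge I(S_{\mathcal B};Y_{\mathcal B}|V_{\mathcal B},Z)\ge f(\tau)-I(S_{\mathcal B};V_{\mathcal B}|Z).$$
Bounding the entropies of the two halves of $V_{\mathcal B}$ separately, we get
$$I(S_{\mathcal B};V_{\mathcal B}|Z)\le\frac n2\log(1+\tau m^{-10})+n\tau m^{-12}=\frac n2\log m+O(n\varepsilon).$$

For the first term, apply Lemma 3 with $r=m^8$. Then $K/r^2=1/m$, and the enlarged side information is $Z_k^{j+1}$. Let $C_\xi$ be the covariance sum in that lemma. Using $I+C_\xi\succeq\operatorname{diag}(0,I)+C_\xi$, a Schur complement, and (9), we obtain
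$$L(C_\xi)\ge\tfrac12\log\det(m^5C_S')+L(2m\Gamma')\ge A-n\kappa,\qquad A:=\tfrac{5n}2\log m+L(2m\Gamma').$$
Since $0\le A=O(n\log m)$, division by $1+1/m$ costs only $O(n\varepsilon)$. By (10),
$$I(S;V|Z)\ge\tfrac{5n}2\log m+L(2m\Gamma)-O(n\varepsilon).$$

Substitute the three bounds into (15). As $K/\tau=m^4$,
$$f(K)-f(\tau)\ge\frac n2\log\frac K\tau+L(2m\Gamma)-O(n\varepsilon).\tag{16}$$

*Step 4: The nonlinear part is small.* By (11),
$$f(K)\le L(KC_X)\le L(mC_X)+\frac n2\log\frac Km .$$
Comparing this with the sum of (13), (14), and (16) gives
$$L(2m\Gamma)-L(m\Gamma)=O(n\varepsilon).$$
Each eigenvalue $x$ of $m\Gamma$ lies in $[0,m^3]$, and on that interval
$$\log\frac{1+2x}{1+x}\ge\frac{\min(1,x)}3,\qquad\log(1+x)\le\min(1,x)\log(1+m^3).$$
Therefore
$$L(\ell\Gamma)\le L(m\Gamma)=O(n\varepsilon\log m).\tag{17}$$

*Step 5: A linear receiver is almost optimal for $\ell$ devices.* Let $|\mathcal A|=\ell$, and let $\Sigma^*$ be the averaged error covariance of $U_{\mathcal A}$ given $(Y_{\mathcal A},Z)$. Then $\Sigma^*\preceq\Sigma_\ell\preceq\ell I$, and $\operatorname{tr}\Sigma^*\le nD$ by (6). Maximum entropy gives
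$$\tfrac12\log\det(2\pi e\Sigma^*)\ge\mathsf h(U_{\mathcal A}|Z)-f(\ell).$$
With (11) and (12), this yields
$$\log\det\Sigma_\ell-\log\det\Sigma^*\le2L(\ell\Gamma)+2n\kappa .$$
The left side is at least $\operatorname{tr}\Sigma_\ell^{-1}(\Sigma_\ell-\Sigma^*)\ge\operatorname{tr}(\Sigma_\ell-\Sigma^*)/\ell$. By (17),
$$nD\ge\operatorname{tr}\Sigma_\ell-O(n\ell\varepsilon\log m).\tag{18}$$

For the matrix $G$ that defines $\Sigma_\ell$, orthogonality gives
$$\operatorname{tr}\Sigma_\ell=\sum_{k\in\mathcal A}\mathbb E\|\tilde S_k-G\tilde X_k\|^2+\|G\|_F^2=\sum_{k\in\mathcal A}\mathbb E\|S_k-G\tilde X_k\|^2+\|G\|_F^2-\ell\operatorname{tr}(I-C_S).$$
Here $\operatorname{tr}(I-C_S)\le-\log\det C_S\le2n\kappa$ and $\mathbb E\tilde X_{k,t}^2\le q_{k,t}$. Applying Lemma 2 to each subset and using (18) proves (7). ∎

### G. Proof of Theorem 4: Converses and Uncoded Values

Normalize $\sigma=1$, and write $D_{\rm unc}(\ell)$ for the value of (P1) with $\ell$ devices. In Theorem 3, take $m=\lfloor K^{1/15}\rfloor$ and $\ell=\lfloor m/\log^3m\rfloor$. Since $\bar\rho$ is fixed,
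$$(1+o(1))\,D^\star\ge D_{\rm unc}(\ell)-o(1),\qquad\log\ell\sim\tfrac1{15}\log K.\tag{19}$$

To bound $D_{\rm unc}(\ell)$ from below, fix $M,\mu>0$. Let $u_k=\min(|h_k|^{-2},M)$ and $\bar u=\frac1\ell\sum_ku_k$. Use (5) with $\lambda=\mu u_k$, noting that $u_kq_k\le p_k$. This gives
$$\Phi(q)\ge\min_{g\ge0}\Big\{\frac{\mu\ell\bar u}{\mu M+g^2}+g^2\Big\}-\mu\sum_kp_k\ge2\sqrt{\mu\ell\bar u}-\mu M-\mu\sum_kp_k .$$
Taking expectations and optimizing over $\mu$, we get
$$D_{\rm unc}(\ell)\ge\frac{(\mathbb E\sqrt{\bar u})^2}{\bar P+M/\ell}.\tag{20}$$

Let $\ell\to\infty$ and then $M\to\infty$. This shows $\liminf D_{\rm unc}(\ell)\ge\mathbb E|h|^{-2}/\bar P$. When this value is finite, channel inversion with the constant $\eta=\bar P/\mathbb E|h|^{-2}$ attains it for every number of devices. Together with (19) and $D^\star\le D_{\rm unc}$, this proves part 1.

For Rayleigh fading, take $M=\ell/\log\ell$. Then $\mathbb E u_k=\log M+O(1)$ and $\mathbb E u_k^2\le2M$, so $\operatorname{Var}\bar u\to0$. Hence (20) gives $D_{\rm unc}(\ell)\ge(1-o(1))(\log\ell)/\bar P$. With (19), this proves the lower bound $1/15$.

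Finally, let each device invert its channel when $|h|^2\ge1/K$ and stay silent otherwise. This gives $D_{\rm unc}(K)\le1+(1+\log K)/\bar P$, so $D_{\rm unc}\sim(\log K)/\bar P$. ∎

### H. Proof of Theorem 4: A Code for Rayleigh Fading

Normalize $\sigma=1$, and let $B=\lceil K^{1/2}\log^5K\rceil$. We send $B$ samples over $B$ channel uses in distinct slots, and run $b$ copies of this code in parallel. The code gives up one dimension to avoid the deepest fades. It recovers that dimension by decoding a sum of lattice points, an idea used for computation in [3].

*Avoiding deep fades.* Let $\mathcal V\subset\mathbb R^B$ be the subspace orthogonal to $\mathbf 1$. Suppose that a device wants to deliver a vector $v\in\mathcal V$ that is independent of the fading. Put $\delta=1/(B\log B)$.

- If all its gains satisfy $|h_t|^2\ge\delta$, it sends $x_t=v_t/|h_t|$.
- Otherwise it sends $x_t=(v_t-v_s)/|h_t|$, where $s$ is its weakest channel use.

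By projecting onto $\mathcal V$, the FC obtains the sum of the devices' vectors in standard Gaussian noise.

The variable $|h|^2$ is exponential with mean one, so $\mathbb E[|h|^{-2};\,|h|^2\ge\delta]\le1+\log(1/\delta)$. For $s\ne t$,
$$\mathbb E\big[|h_t|^{-2};\ |h_s|^2<\min(|h_t|^2,\delta)\big]\le\delta\,(2+\log(1/\delta)).$$
Also $\sum_{s,t}(v_t-v_s)^2=2B\|v\|^2$. The expected energy is therefore at most
$$\big[1+\log(1/\delta)+2B\delta(2+\log(1/\delta))\big]\|v\|^2=(1+o(1))\|v\|^2\log B.\tag{21}$$
We now have $B-1$ unfaded dimensions.

*Packing $B$ samples into $B-1$ dimensions.* Let $d=\lceil2\log_2K\rceil+2$. Each device sends $B-d$ samples uncoded, with amplitude $\sqrt\eta$. It multiplies the other $d$ samples by $K^{1/4}$ and rounds them to integers $z_1,\dots,z_d$. In the remaining $d-1$ dimensions it sends
$$(z_i+2^{-i}z_d)\log K,\qquad i=1,\dots,d-1 .$$

This map is linear. On integer vectors with $|z_d|<2^{d-2}$, distinct images are at least $\frac12\log K$ apart in the maximum norm. To see this, consider the difference $\Delta$ of two such vectors. If $\Delta_d=0$, the claim is immediate. Otherwise $\Delta_d$ is $2^j$ times an odd number, with $j\le d-2$. Then $\Delta_{j+1}+2^{-j-1}\Delta_d$ is half an odd integer.

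Suppose that the $d-1$ noise coordinates are smaller than $\frac14\log K$ in magnitude, and that the $d$ source sums lie in $[-K,K]$. For large $K$, the sum of the integer vectors then satisfies the bound on the last coordinate, so the FC recovers it exactly. These conditions fail with probability smaller than any power of $1/K$. The FC rescales the decoded sums by $K^{-1/4}$ and clips them to $[-K,K]$, so failures contribute $o(1)$ to $D$.

The rounding errors are independent over devices and have zero mean. Their contribution to $D$ is at most $(d/B)K^{1/2}/4=o(1)$.

The digital part of $v$ has expected squared norm $O(K^{1/2}\log^3K)=o(B/\log B)$. By (21), the power constraint therefore permits $\eta=(1-o(1))\bar P/\log B$. Hence
$$D\le\frac1\eta+o(1)=\Big(\frac12+o(1)\Big)\frac{\log K}{\bar P}.\qquad∎$$
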